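\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\CoShv}{CoShv}
\DeclareMathOperator*{\colim}{colim}

\newcommand*{\KK}{\textup{KK}}
\newcommand*{\K}{\textup K}
\newcommand*{\E}{\textup E}
\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Cont}{\textup C}
\newcommand*{\Ecat}{\mathfrak E}
\newcommand*{\Einf}{\mathcal E}
\newcommand*{\Sep}{\mathfrak{C^*sep}}
\newcommand*{\Open}{\mathbb O}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Univ}{\mathbb S}
\newcommand*{\N}{\mathbb N}
\newcommand*{\C}{\mathbb C}
\newcommand*{\Cuntz}{\mathcal O}
\newcommand*{\id}{\textup{id}}
\newcommand*{\ev}{\textup{ev}}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}

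\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title[E-theory over topological spaces and cosheaves]{E-theory over topological spaces\\ and the realisation of cosheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We compare the \(\E\)-theory of separable \(\Cst\)-algebras over a second countable space~\(X\) with the category of cosheaves on~\(X\) with values in non-equivariant \(\E\)-theory.  The comparison functor is always fully faithful.  We prove that it is an equivalence if~\(X\) is quasi-Polish.  This covers all Polish spaces and all primitive ideal spaces of separable \(\Cst\)-algebras, and it needs neither nuclearity nor a bootstrap assumption.  The main tool is a method to move a \(\Cst\)-algebra off countably many locally closed subsets within its \(\E\)-equivalence class.  In contrast, we construct a Borel subspace of the Hilbert cube carrying a cosheaf that comes from no \(\Cst\)-algebra.
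\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Eberhard Kirchberg's classification theorem~\cite{Kirchberg, Gabe:Classification} turns the isomorphism problem for separable, nuclear, stable, \(\Cuntz_\infty\)-absorbing \(\Cst\)-algebras with primitive ideal space~\(X\) into a problem in bivariant \(\K\)-theory over~\(X\).  By a result of James Gabe~\cite{Gabe:Lifting}, the bivariant theory may be taken to be the \(\E\)-theory category~\(\Ecat(X)\) of Marius Dadarlat and Ralf Meyer~\cite{Dadarlat-Meyer}.  This leaves two questions.  Which non-equivariant data determine an object of~\(\Ecat(X)\), and which data occur?  The \(\K\)-theory groups of all subquotients, with the natural maps between them, do not suffice, even for finite spaces and within the bootstrap class~\cite{Meyer-Nest:Filtrated, Bentmann-Koehler}.  For infinite spaces, Dadarlat and Meyer describe the morphisms in~\(\Ecat(X)\) by an exact sequence that involves finite quotients of~\(X\), and they classify the objects of the bootstrap class if~\(X\) is compact, metrisable and totally disconnected.

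A \(\Cst\)-algebra~\(A\) over~\(X\) has an ideal \(A(U)\) for each open subset \(U\subseteq X\).  Regard these ideals as objects of the stable \(\infty\)-category~\(\Einf\) that underlies ordinary \(\E\)-theory.  Excision and continuity then say that
\[
\Gamma(A)\colon U\mapsto A(U)
\]
is a cosheaf on~\(X\) with values in~\(\Einf\).  This defines a functor
\begin{equation}
  \label{eq:Gamma}
  \Gamma\colon \Einf(X)\to\CoShv(X),
\end{equation}
where \(\Einf(X)\) is a stable \(\infty\)-category with homotopy category~\(\Ecat(X)\).  Both questions above are answered, in homotopy theoretic terms, whenever~\(\Gamma\) is an equivalence.

The closest earlier work is due to Ulrich Bunke~\cite{Bunke:X}.  In a version of the theory that allows non-separable algebras, he identifies \(\E\)-theory over a locally compact Hausdorff space with \(\E\)-valued sheaves, using a characterisation of six-functor formalisms obtained with Marco Volpe~\cite{Bunke-Volpe}.  He also identifies \(\E\)-theory with \(\E\)-valued cosheaves over locales that are unions of finite open sublocales.  A typical primitive ideal space belongs to neither class.

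We first show that~\eqref{eq:Gamma} is fully faithful for every second countable space.  This is a fairly formal consequence of the invertibility criterion in~\cite{Dadarlat-Meyer}, once we embed~\(X\) into the space~\(\Univ\) of all subsets of~\(\N\).  A \(\Cst\)-algebra over~\(\Univ\) is nothing but a \(\Cst\)-algebra with a sequence of ideals, and over~\(\Univ\) the functor~\(\Gamma\) is even an equivalence.

Our first main result says that~\eqref{eq:Gamma} is an equivalence for every \emph{quasi-Polish} space in the sense of Matthew de Brecht~\cite{deBrecht} (Theorem~\ref{the:realisation}).  All Polish spaces and all second countable, locally compact, sober spaces are quasi-Polish.  In particular, the theorem applies to the primitive ideal space of any separable \(\Cst\)-algebra.  The values of the cosheaf are arbitrary separable \(\Cst\)-algebras.

The difficulty in the proof is one of supports.  A cosheaf on \(X\subseteq\Univ\) is realised by a \(\Cst\)-algebra over~\(\Univ\) whose subquotients outside~\(X\) vanish in \(\E\)-theory, and we need one for which they vanish as \(\Cst\)-algebras.  A single subquotient is removed by an exact triangle.  To remove infinitely many, we need a limit process, and a mapping telescope is of no use here because it retains the supports of all its terms.  Instead we write the algebra as an inductive limit of finitely presented algebras, as in Bruce Blackadar's shape theory~\cite{Blackadar}, and deform the connecting maps.  The passage from asymptotic morphisms to homotopies of connecting maps follows the idea of Dadarlat in~\cite{Dadarlat:Shape}.

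Our second main result shows that some assumption on~\(X\) is needed.  There is a Borel subspace~\(X\) of the Hilbert cube for which~\eqref{eq:Gamma} is not essentially surjective (Theorem~\ref{the:counterexample}).  The missing cosheaf comes from Dadarlat's continuous field with fibres~\(\Cuntz_2\) and non-zero \(\K\)-theory~\cite{Dadarlat:Fiberwise}.

These results reduce \(\E\)-theory over a space to non-equivariant \(\E\)-theory, and they go no further than that.  They do not decide whether every separable nuclear \(\Cst\)-algebra satisfies the Universal Coefficient Theorem, which is the main open problem behind the computation of these groups.  Nor do they replace the cosheaf~\(\Gamma(A)\) by a purely algebraic invariant.

\section{The cosheaf of a \texorpdfstring{$\Cst$}{C*}-algebra over a space}
\label{sec:cosheaf}

All \(\Cst\)-algebras over spaces are separable and all spaces are second countable.  Let \(\N=\{1,2,\dotsc\}\).

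\subsection{\texorpdfstring{$\E$}{E}-theory over a space}

Let \(\Open(X)\) be the lattice of open subsets of~\(X\).  A \emph{\(\Cst\)-algebra over~\(X\)} is a \(\Cst\)-algebra~\(A\) with a continuous map \(\Prim(A)\to X\).  The preimage of \(U\in\Open(X)\) determines an ideal~\(A(U)\), and the map \(U\mapsto A(U)\) preserves finite infima and arbitrary suprema.  For open subsets \(V\subseteq U\), put \(A(U\setminus V)\defeq A(U)/A(V)\).  A \(^*\)-homomorphism \(A\to B\) is \emph{equivariant} if it maps \(A(U)\) into \(B(U)\) for all~\(U\).  This defines a category \(\Sep(X)\).  The inductive limit~\(A\) of a sequence~\((A_k)\) in \(\Sep(X)\) satisfies \(A(U)=\varinjlim A_k(U)\).

An asymptotic morphism \(\varphi_t\colon A\to B\) is \emph{approximately equivariant} if
\[
\lim_{t\to\infty}\dist\bigl(\varphi_t(a),B(U)\bigr)=0
\qquad\text{for all \(U\in\Open(X)\) and \(a\in A(U)\).}
\]
Write \(SA\defeq \Cont_0((0,1),A)\).  The arrows \(A\to B\) in~\(\Ecat(X)\) are the homotopy classes of approximately equivariant asymptotic morphisms from \(SA\otimes\Comp\) to \(SB\otimes\Comp\).  We drop~\(X\) from the notation if it is a point.  We shall use the following results from~\cite{Dadarlat-Meyer}.

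\begin{enumerate}[label=\textup{(E\arabic*)}]
\item\label{E:product} The product of two approximately equivariant, uniformly continuous asymptotic morphisms \(\alpha\) and~\(\beta\) is represented by an approximately equivariant asymptotic morphism that is asymptotic to \(\beta_{r(t)}\circ\alpha_t\) on a given dense \(\sigma\)-compact \(^*\)-subalgebra.  Here~\(r\) is any sufficiently rapidly increasing continuous function (Lemma~2.16).

\item\label{E:universal} The functor \(\Sep(X)\to\Ecat(X)\) is universal among half-exact, \(\Cst\)-stable, homotopy invariant functors (Theorem~2.25).

\item\label{E:pullback} The pullback of an extension in \(\Sep(X)\) along an equivariant \(^*\)-homomorphism is an extension in \(\Sep(X)\).  Every arrow in~\(\Ecat(X)\) is isomorphic, as an arrow, to the class of an equivariant \(^*\)-homomorphism (Lemmas 2.24 and~2.26).

\item\label{E:limits} The category~\(\Ecat(X)\) is triangulated.  Countable direct sums are coproducts in it, and inductive limits of sequences are homotopy colimits (Section~2.5).

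\item\label{E:invertible} An arrow \(A\to B\) in~\(\Ecat(X)\) is invertible if and only if the induced arrows \(A(U)\to B(U)\) in~\(\Ecat\) are invertible for all \(U\in\Open(X)\) (Theorem~3.10).
\end{enumerate}

\subsection{A stable \texorpdfstring{$\infty$}{infinity}-category}

Call an equivariant \(^*\)-homomorphism a \emph{weak equivalence} if it becomes invertible in~\(\Ecat(X)\).  Let \(\Einf(X)\) be the \(\infty\)-categorical localisation of \(\Sep(X)\) at the weak equivalences.  The next proposition is proved in the same way as its non-equivariant predecessors in~\cite{Uuye, Land-Nikolaus, Bunke:Homotopy}; see also~\cite{Bentmann, Bunke:X}.

\begin{proposition}
  \label{pro:stable}
  The \(\infty\)-category \(\Einf(X)\) is stable, has countable colimits, and has homotopy category~\(\Ecat(X)\).  Extensions become fibre sequences in \(\Einf(X)\), and countable direct sums become coproducts.  A functor from \(\Einf(X)\) to a stable \(\infty\)-category is exact if it preserves~\(0\) and maps extensions to fibre sequences.
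\end{proposition}

\begin{proof}
  Call \(f\colon A\to B\) a fibration if \(f(A(U))=B(U)\) for all~\(U\), that is, if~\(f\) is the quotient map of an extension.  A fibration is a weak equivalence if and only if its kernel vanishes in~\(\Ecat(X)\).  Hence~\ref{E:pullback} shows that fibrations and acyclic fibrations are stable under pullbacks.  With the path objects \(\Cont([0,1],A)\), this makes \(\Sep(X)\) a category of fibrant objects.  By \cite[Proposition~7.5.6]{Cisinski}, its localisation has finite limits, and pullbacks along fibrations remain pullbacks.  The algebra~\(0\) is a zero object.  So extensions become fibre sequences, and the cone extension identifies the loop functor with~\(S\).

  Let~\(M\) be the mapping cone of the quotient map in the reduced Toeplitz extension \(\Comp\into\mathcal T_0\prto S\C\).  The canonical maps \(\C\to\Comp\to M\leftarrow S^2\C\) are invertible in~\(\Ecat\).  By~\ref{E:universal}, tensoring them with~\(A\) gives a natural zigzag of weak equivalences between \(A\) and~\(S^2A\).  Thus the loop functor is an equivalence, and \(\Einf(X)\) is stable by \cite[Corollary~1.4.2.27]{Lurie}.

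  The homotopy category of \(\Einf(X)\) is the ordinary localisation of \(\Sep(X)\), so it maps to~\(\Ecat(X)\).  The functor from \(\Sep(X)\) to this homotopy category is half-exact, \(\Cst\)-stable and homotopy invariant, so~\ref{E:universal} gives a functor in the other direction.  The two universal properties show that these functors are inverse to each other.  By~\ref{E:limits}, direct sums are coproducts in the homotopy category, hence in the stable \(\infty\)-category \(\Einf(X)\).  Together with finite colimits, they generate all countable colimits.

  Finally, \ref{E:pullback} and the mapping cylinder construction show that every arrow in \(\Einf(X)\) is equivalent to a fibration.  So every fibre sequence is equivalent to an extension.  This gives the last assertion.
\end{proof}

We also need the theorem of Bunke and Benjamin D\"unzinger that the functor \(\Sep\to\Einf\) preserves colimits of sequences~\cite{Bunke-Duenzinger}.

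\subsection{Cosheaves}

\begin{definition}
  \label{def:cosheaf}
  A \emph{cosheaf} on~\(X\) is a functor \(M\colon\Open(X)\to\Einf\) such that
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item \(M(\emptyset)\simeq0\);
  \item \(M(U\cup V)\) is the pushout of \(M(U)\leftarrow M(U\cap V)\to M(V)\) for all open subsets \(U\) and~\(V\);
  \item \(M\bigl(\bigcup U_n\bigr)\) is the colimit of the \(M(U_n)\) for each increasing sequence of open subsets~\((U_n)\).
  \end{enumerate}
  Let \(\CoShv(X)\subseteq\Fun(\Open(X),\Einf)\) be the full subcategory of cosheaves.
\end{definition}

Sequences suffice in~(3) because~\(X\) is second countable.  The \(\infty\)-category \(\CoShv(X)\) is stable and has countable colimits, which are computed pointwise.

Let~\(A\) be a \(\Cst\)-algebra over~\(X\).  The functor \(\Gamma(A)\colon U\mapsto A(U)\) is a cosheaf.  Condition~(2) holds because \(A(U)/A(U\cap V)\cong A(U\cup V)/A(V)\), and~(3) holds because \(A\bigl(\bigcup U_n\bigr)=\varinjlim A(U_n)\).  This construction inverts weak equivalences and so defines the functor~\eqref{eq:Gamma}.

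\begin{lemma}
  \label{lem:Gamma}
  The functor~\(\Gamma\) is exact, preserves countable colimits, and detects equivalences.
\end{lemma}

\begin{proof}
  Each functor \(A\mapsto A(U)\) preserves extensions and direct sums.  Now use Proposition~\ref{pro:stable} and~\ref{E:invertible}.
\end{proof}

A continuous map \(f\colon Y\to X\) induces functors~\(f_*\) on \(\Cst\)-algebras and on cosheaves, given by \(f_*A(U)\defeq A(f^{-1}U)\) and \(f_*M(U)\defeq M(f^{-1}U)\).  They are exact and commute with~\(\Gamma\).

\begin{lemma}
  \label{lem:subspace}
  Assume that \(f^{-1}\colon\Open(X)\to\Open(Y)\) is surjective.  Then
  \[
  f_*\colon\Einf(Y)\to\Einf(X)
  \quad\text{and}\quad
  f_*\colon\CoShv(Y)\to\CoShv(X)
  \]
  are fully faithful.  A cosheaf~\(N\) on~\(X\) lies in the essential image of~\(f_*\) if and only if \(N(V)\to N(U)\) is an equivalence for all open \(V\subseteq U\) with \(f^{-1}V=f^{-1}U\).
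\end{lemma}

\begin{proof}
  For \(\Cst\)-algebras over~\(Y\), approximate equivariance over~\(Y\) and over~\(X\) are the same condition.  Hence~\(f_*\) is fully faithful on homotopy categories.  Being exact, it is fully faithful.

  For \(W\in\Open(Y)\), let \(g(W)\) be the largest open subset of~\(X\) with preimage~\(W\).  Then~\(g\) is right adjoint to~\(f^{-1}\), and \(f^{-1}\circ g=\id\).  Thus~\(f^{-1}\) is a localisation, and composition with it is fully faithful on functor categories.  The condition on~\(N\) is clearly necessary.  If it holds, then \(M\defeq N\circ g\) satisfies \(N\simeq M\circ f^{-1}\).  Each diagram in \(\Open(Y)\) that occurs in Definition~\ref{def:cosheaf} is the preimage of a diagram of the same kind in \(\Open(X)\).  So~\(M\) is a cosheaf.
\end{proof}

\section{\texorpdfstring{$\Cst$}{C*}-algebras with a sequence of ideals}
\label{sec:universal}

Let~\(\Univ\) be the set of all subsets of~\(\N\), and let \(P\subseteq\Univ\) be the countable set of finite subsets.  We give~\(\Univ\) the topology with basis
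\[
U_F\defeq\{x\in\Univ : F\subseteq x\},\qquad F\in P.
\]
We have \(U_F\cap U_G=U_{F\cup G}\), and~\(U_F\) is the smallest open neighbourhood of the point~\(F\).  Continuous maps \(X\to\Univ\) correspond to sequences of open subsets of~\(X\).  Hence a \(\Cst\)-algebra over~\(\Univ\) is the same as a \(\Cst\)-algebra~\(A\) with an arbitrary sequence of ideals \(I_i(A)\defeq A(U_{\{i\}})\).  Then \(A(U_F)=\bigcap_{i\in F}I_i(A)\), and a \(^*\)-homomorphism is equivariant if and only if it respects the ideals~\(I_i\).

The proof of the next theorem uses the algebras concentrated in one point, which play a similar role for finite spaces in~\cite{Meyer-Nest:Bootstrap}.

\begin{theorem}
  \label{the:universal}
  The functor \(\Gamma\colon\Einf(\Univ)\to\CoShv(\Univ)\) is an equivalence.
\end{theorem}

\begin{proof}
  Consider the functors
  \[
  R'\colon\CoShv(\Univ)\to\prod_{F\in P}\Einf,\quad
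  M\mapsto\bigl(M(U_F)\bigr)_{F\in P},
  \qquad\text{and}\qquad R\defeq R'\circ\Gamma.
  \]
  We use the following consequence of the Barr--Beck Theorem \cite[Corollary~4.7.3.16]{Lurie}.  Suppose that \(R\) and~\(R'\) detect equivalences, preserve geometric realisations, and have left adjoints \(L\) and~\(L'\).  Suppose also that the canonical transformation \(L'\to\Gamma\circ L\) is invertible.  Then~\(\Gamma\) is an equivalence.

  Geometric realisations are countable colimits.  So they exist and are preserved by \(R\) and~\(R'\).  Let~\(M\) be a cosheaf with \(R'(M)\simeq0\).  Our basis is closed under finite intersections.  Hence Definition~\ref{def:cosheaf}(2) and induction show that~\(M\) vanishes on finite unions of basic open sets.  By~(3), it vanishes everywhere.  Thus the exact functor~\(R'\) detects equivalences, and so does~\(R\) by Lemma~\ref{lem:Gamma}.

  For a \(\Cst\)-algebra~\(B\) and \(F\in P\), let \(i_FB\) be~\(B\) with the constant map \(\Prim(B)\to\{F\}\subseteq\Univ\).  Thus \(i_FB(U)=B\) if \(U_F\subseteq U\), and \(i_FB(U)=0\) otherwise.  An equivariant \(^*\)-homomorphism \(i_FB\to A\) is the same as a \(^*\)-homomorphism \(B\to A(U_F)\).  Both functors in this adjunction preserve weak equivalences, so it induces an adjunction between \(\Einf\) and~\(\Einf(\Univ)\).  Therefore, \(R\)~has the left adjoint
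  \[
  L\bigl((B_F)_{F\in P}\bigr)=\bigoplus_{F\in P} i_FB_F.
  \]
  The cosheaf \(\Gamma(i_FB)\) is the left Kan extension of~\(B\) along the inclusion \(\{U_F\}\subseteq\Open(\Univ)\).  So maps from it to a cosheaf~\(M\) are the same as maps \(B\to M(U_F)\).  In both adjunctions, the unit is the identity map \(B\to i_FB(U_F)\).  Since~\(\Gamma\) preserves countable coproducts, the unit of the adjunction between \(L\) and~\(R\) exhibits \(\Gamma\circ L\) as a left adjoint of~\(R'\).
\end{proof}

\begin{theorem}
  \label{the:fully_faithful}
  For every second countable space~\(X\), the functor \(\Gamma\colon\Einf(X)\to\CoShv(X)\) is fully faithful.
\end{theorem}

\begin{proof}
  Choose a basis \((W_i)_{i\in\N}\) for the topology of~\(X\) and define \(f\colon X\to\Univ\) by \(f(x)\defeq\{i : x\in W_i\}\).  Lemma~\ref{lem:subspace} applies to~\(f\).  The assertion follows from Theorem~\ref{the:universal} because \(f_*\circ\Gamma=\Gamma\circ f_*\).
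\end{proof}

\section{Moving the support}
\label{sec:support}

Let~\(A\) be a \(\Cst\)-algebra over a space~\(X\).  We call a locally closed subset \(L\subseteq X\) \emph{negligible} for~\(A\) if \(A(W\cap L)\cong0\) in~\(\Ecat\) for all \(W\in\Open(X)\).  This property depends only on the isomorphism class of~\(A\) in~\(\Ecat(X)\).  It certainly holds if \(A(L)=0\).  Our goal in this section is the following converse.

\begin{theorem}
  \label{the:support}
  Let~\(A\) be a \(\Cst\)-algebra over~\(\Univ\) and let \((L_n)_{n\in\N}\) be locally closed subsets of~\(\Univ\) that are negligible for~\(A\).  Then~\(A\) is isomorphic in \(\Ecat(\Univ)\) to a \(\Cst\)-algebra~\(A'\) over~\(\Univ\) with \(A'(L_n)=0\) for all \(n\in\N\).
\end{theorem}

We fix~\(A\) for the rest of this section and put \(B\defeq SA\otimes\Comp\).

\subsection{A single negligible subset}

\begin{lemma}
  \label{lem:one_set}
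  Let \(V\subseteq U\) be open subsets of~\(\Univ\) such that \(U\setminus V\) is negligible for~\(A\).  There is an approximately equivariant asymptotic morphism \(\Phi_t\colon B\to\Cont([0,1],B)\) such that \(\ev_0\circ\Phi\) is equivalent to~\(\id_B\) and
  \begin{equation}
    \label{eq:push}
    \lim_{t\to\infty}\dist\bigl(\ev_1\Phi_t(b),B(V)\bigr)=0
    \qquad\text{for all \(b\in B(U)\).}
  \end{equation}
\end{lemma}

\begin{proof}
  Let \(Y\defeq V\cup(\Univ\setminus U)\).  By Lemma~\ref{lem:subspace}, the essential image of \(\Einf(Y)\) in \(\Einf(\Univ)\) is a stable subcategory and hence closed under extensions.  It contains \(A(V)\) and \(A/A(U)\) because their primitive ideal spaces map into~\(Y\).  The inclusion \(A(V)\to A(U)\) is a weak equivalence by the hypothesis and~\ref{E:invertible}.  So the essential image contains \(A(U)\), and therefore~\(A\).

  Thus \(A\cong A_1\) in \(\Ecat(\Univ)\) for some~\(A_1\) with \(A_1(U)=A_1(V)\).  Put \(B_1\defeq SA_1\otimes\Comp\).  The isomorphism and its inverse are given by approximately equivariant asymptotic morphisms \(\alpha\colon B\to B_1\) and \(\beta\colon B_1\to B\), which we may take uniformly continuous.  Their product is homotopic to~\(\id_B\).

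  To control the product, let \(\Sigma=\{0,1\}\) be the space in which \(\{1\}\) is open and \(\{0\}\) is not.  An open subset \(W\subseteq\Univ\) gives a continuous map
  \[
  g_W\colon\Univ\to\Univ\times\Sigma,\qquad x\mapsto\bigl(x,1_W(x)\bigr).
  \]
  Since \(B_1(U)=B_1(V)\), we have \((g_U)_*B_1=(g_V)_*B_1\).  Hence
  \[
  (g_U)_*B\xrightarrow{\ \alpha\ }(g_U)_*B_1=(g_V)_*B_1\xrightarrow{\ \beta\ }(g_V)_*B
  \]
  are approximately equivariant over \(\Univ\times\Sigma\).  We form their product~\(\psi\) as in~\ref{E:product}, with a function~\(r\) that is large enough both over \(\Univ\times\Sigma\) and over~\(\Univ\).  Approximate equivariance for the open subset \(\Univ\times\{1\}\) says that \(\dist(\psi_t(b),B(V))\to0\) for \(b\in B(U)\).  Over~\(\Univ\), there is a homotopy~\(\Phi\) from \(\id_B\) to~\(\psi\).
\end{proof}

The lemma gives no bound, uniform in~\(t\), for the part of~\(V\) on which \(\ev_1\Phi_t(b)\) lives.  We shall therefore use~\(\Phi_t\) for a single value of~\(t\).  This is possible after replacing~\(B\) by an algebra with finitely many approximate relations.

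\subsection{Finitely presented approximations}

Choose a dense sequence \((b_j)_{j\in\N}\) in the unit ball of~\(B\) such that, for each~\(i\), the terms lying in \(I_i(B)\) are dense in the unit ball of \(I_i(B)\).  Let \((p_j)_{j\in\N}\) list all \(^*\)-polynomials in non-commuting variables \(x_1,x_2,\dotsc\) with Gaussian rational coefficients and no constant term.  Allowing repetitions, we arrange that~\(p_j\) involves only \(x_1,\dotsc,x_j\).  Put
\[
F(j,m)\defeq\{i\le m : b_j\in I_i(B)\}.
\]

\begin{definition}
  Let~\(C\) be a \(\Cst\)-algebra over~\(\Univ\).  A tuple \(c=(c_1,\dotsc,c_m)\) in~\(C\) is \emph{admissible} if, for all \(j\le m\),
  \begin{equation}
    \label{eq:admissible}
    c_j\in C(U_{F(j,m)}),\qquad
    \norm{c_j}\le2,\qquad
    \norm{p_j(c)}\le\norm{p_j(b_1,\dotsc,b_j)}+1/m.
  \end{equation}
  It is \emph{strictly admissible} if, in addition, all these inequalities are strict.
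\end{definition}

Let~\(D_m\) be the universal \(\Cst\)-algebra with generators \(x_1,\dotsc,x_m\) subject to the inequalities in~\eqref{eq:admissible}.  Let \(I_i(D_m)\) be the ideal generated by those~\(x_j\) with \(i\in F(j,m)\).  This makes~\(D_m\) a \(\Cst\)-algebra over~\(\Univ\).  The equivariant \(^*\)-homomorphisms \(D_m\to C\) are exactly the maps \(H_c\colon x_j\mapsto c_j\) for admissible tuples~\(c\).  For fixed \(d\in D_m\), the element \(H_c(d)\) depends continuously on~\(c\) because~\(d\) is a limit of polynomials.

For \(m\le k\), there are equivariant \(^*\)-homomorphisms
\[
\iota_m^k\colon D_m\to D_k,\quad x_j\mapsto x_j,
\qquad\text{and}\qquad
\pi_m\colon D_m\to B,\quad x_j\mapsto b_j.
\]

\begin{lemma}
  \label{lem:limit}
  The maps~\(\pi_m\) identify~\(B\) with \(\varinjlim(D_m,\iota_m^k)\) in \(\Sep(\Univ)\).
\end{lemma}

\begin{proof}
  The norm of \(p_j(x)\) in the inductive limit is at most the norm of its image in~\(B\).  So the map \(\varinjlim D_m\to B\) is isometric.  It has dense range and thus is an isomorphism of \(\Cst\)-algebras.  It maps \(\varinjlim I_i(D_m)\) onto the ideal generated by those~\(b_j\) that lie in \(I_i(B)\), which is \(I_i(B)\).
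\end{proof}

\begin{proposition}
  \label{pro:deform}
  Let \(V\subseteq U\) be open subsets of~\(\Univ\) such that \(U\setminus V\) is negligible for~\(A\).  Let \(m\in\N\), let \(\mathcal F\subseteq D_m(U)\) be finite, and let \(\varepsilon>0\).  There are \(m'>m\) and an equivariant \(^*\)-homomorphism \(h\colon D_m\to D_{m'}\) such that~\(h\) is equivariantly homotopic to~\(\iota_m^{m'}\) and
  \[
  \dist\bigl(h(d),D_{m'}(V)\bigr)<\varepsilon
  \qquad\text{for all \(d\in\mathcal F\).}
  \]
\end{proposition}

\begin{proof}
  Abbreviate \(W_j\defeq U_{F(j,m)}\) for \(j\le m\).  Then \(b_j\in B(W_j)\), and \(x_j\in D_k(W_j)\) for all \(k\ge m\).  Let~\(\mathcal Y\) be the affine space of all tuples \(y=(y_1,\dotsc,y_m)\) with
  \[
  y_j\in\Cont\bigl([0,1],B(W_j)\bigr),\qquad y_j(0)=b_j.
  \]
  Let \(\mathcal Y_0\subseteq\mathcal Y\) consist of those strictly admissible tuples~\(y\) for which
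  \begin{equation}
    \label{eq:close}
    \dist\bigl(\ev_1H_y(d),B(V)\bigr)<\varepsilon
    \qquad\text{for all \(d\in\mathcal F\).}
  \end{equation}
  This is an open subset of~\(\mathcal Y\).

  We claim that~\(\mathcal Y_0\) is not empty.  Let~\(\Phi\) be as in Lemma~\ref{lem:one_set}.  Approximate equivariance provides \(y_j^t\in\Cont([0,1],B(W_j))\) with
  \[
  \lim_{t\to\infty}\norm{y_j^t-\Phi_t(b_j)}=0.
  \]
  The element \(b_j-y_j^t(0)\) lies in \(B(W_j)\) and tends to~\(0\).  Adding it to~\(y_j^t\), we may assume \(y^t\in\mathcal Y\).  Since~\(\Phi\) is an asymptotic morphism,
  \[
  \limsup_{t\to\infty}\norm{y_j^t}\le1,\qquad
  \limsup_{t\to\infty}\norm{p_j(y^t)}\le\norm{p_j(b_1,\dotsc,b_j)}.
  \]
  So~\(y^t\) is strictly admissible for large~\(t\).  The families \(H_{y^t}\) and \(\Phi_t\circ\pi_m\) both define \(^*\)-homomorphisms from~\(D_m\) to the algebra of bounded \(\Cont([0,1],B)\)-valued functions of~\(t\) modulo those that tend to~\(0\).  These agree on the generators.  Hence
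  \[
  \lim_{t\to\infty}\norm{H_{y^t}(d)-\Phi_t(\pi_m(d))}=0
  \qquad\text{for all \(d\in D_m\).}
  \]
  For \(d\in\mathcal F\), we have \(\pi_m(d)\in B(U)\).  Thus~\eqref{eq:push} shows that \(y^t\in\mathcal Y_0\) for large~\(t\), as claimed.

  Next we lift an element of~\(\mathcal Y_0\) to a finite stage.  By Lemma~\ref{lem:limit}, the images of \(\Cont_0((0,1],D_k(W_j))\) for \(k\ge m\) have dense union in \(\Cont_0((0,1],B(W_j))\).  Since~\(\mathcal Y_0\) is open and not empty, there are \(k>m\) and a tuple~\(z\) with
  \[
  z_j\in\Cont\bigl([0,1],D_k(W_j)\bigr),\qquad z_j(0)=x_j,\qquad
  y\defeq\pi_k\circ z\in\mathcal Y_0.
  \]
  The norm of an element in an inductive limit is the limit of its norms at the finite stages.  The finitely many strict inequalities for~\(y\) therefore hold for \(z'\defeq\iota_k^{m'}\circ z\) as soon as~\(m'\) is large enough.  Then
  \[
  H_{z'}\colon D_m\to\Cont([0,1],D_{m'})
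  \]
  is an equivariant homotopy from~\(\iota_m^{m'}\) to \(h\defeq\ev_1\circ H_{z'}\), and \(\pi_{m'}\circ h=\ev_1\circ H_y\).  Finally, \(B/B(V)=\varinjlim D_k/D_k(V)\).  So~\eqref{eq:close} gives the desired estimate for~\(h\) after a further increase of~\(m'\).
\end{proof}

\subsection{Countably many negligible subsets}

\begin{proof}[Proof of Theorem~\textup{\ref{the:support}}]
  Write \(L_n=U_n\setminus V_n\) with open subsets \(V_n\subseteq U_n\).  For all \(m,n\in\N\), choose a dense sequence \((d_{m,n,s})_{s\in\N}\) in \(D_m(U_n)\).  Let \((n_k)_{k\in\N}\) be a sequence in which every natural number occurs infinitely often.

  We recursively construct integers \(1=m_1<m_2<\dotsb\) and equivariant \(^*\)-homomorphisms \(h_k\colon D_{m_k}\to D_{m_{k+1}}\).  Suppose that \(m_1,\dotsc,m_k\) and \(h_1,\dotsc,h_{k-1}\) have been found.  The finite set
  \[
  \mathcal F_k\defeq
  \bigl\{h_{k-1}\circ\dotsb\circ h_l(d_{m_l,n_k,s}) : 1\le l,s\le k\bigr\}
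  \]
  is contained in \(D_{m_k}(U_{n_k})\); for \(l=k\), the composite means the identity map.  Proposition~\ref{pro:deform} provides \(m_{k+1}>m_k\) and a map~\(h_k\), equivariantly homotopic to~\(\iota_{m_k}^{m_{k+1}}\), such that
  \begin{equation}
    \label{eq:step}
    \dist\bigl(h_k(d),D_{m_{k+1}}(V_{n_k})\bigr)<1/k
    \qquad\text{for all \(d\in\mathcal F_k\).}
  \end{equation}

  Let \(C\defeq\varinjlim(D_{m_k},h_k)\) in \(\Sep(\Univ)\).  Fix \(n\), \(l\) and~\(s\), and let \(c\in C\) be the image of~\(d_{m_l,n,s}\).  By~\eqref{eq:step}, we have \(\dist(c,C(V_n))<1/k\) for all \(k\ge l,s\) with \(n_k=n\).  Hence \(c\in C(V_n)\).  These elements~\(c\) are dense in \(C(U_n)\).  Thus \(C(U_n)=C(V_n)\), that is, \(C(L_n)=0\) for all~\(n\).

  The maps \(h_k\) and~\(\iota_{m_k}^{m_{k+1}}\) have the same class in \(\Ecat(\Univ)\).  By Lemma~\ref{lem:limit} and~\ref{E:limits}, the algebras \(B\) and~\(C\) are homotopy colimits of the same sequence in \(\Ecat(\Univ)\).  So they are isomorphic there.  Bott periodicity now gives \(A\cong SB\cong SC\), and \(A'\defeq SC\) has the required properties.
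\end{proof}

\section{Realisation of cosheaves}
\label{sec:realisation}

A space is \emph{quasi-Polish} if it is homeomorphic to a subspace of~\(\Univ\) whose complement is a countable union of locally closed subsets.  This is one of the equivalent descriptions in~\cite{deBrecht}.  It is proved there that Polish spaces and second countable, locally compact, sober spaces are quasi-Polish.  In particular, \(\Prim(A)\) is quasi-Polish for every separable \(\Cst\)-algebra~\(A\).

\begin{theorem}
  \label{the:realisation}
  Let~\(X\) be a quasi-Polish space.  Then \(\Gamma\colon\Einf(X)\to\CoShv(X)\) is an equivalence.  In particular, every cosheaf on~\(X\) comes from a separable \(\Cst\)-algebra over~\(X\), which is unique up to isomorphism in~\(\Ecat(X)\).
\end{theorem}

\begin{proof}
  In view of Theorem~\ref{the:fully_faithful}, it remains to realise a given cosheaf~\(M\) on~\(X\).  We may assume that \(X=\Univ\setminus\bigcup_n(U_n\setminus V_n)\) with open subsets \(V_n\subseteq U_n\).  Let \(j\colon X\to\Univ\) be the inclusion.  By Theorem~\ref{the:universal}, there is a \(\Cst\)-algebra~\(A\) over~\(\Univ\) with \(\Gamma(A)\simeq j_*M\).

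  If \(W\subseteq\Univ\) is open, then \(W\cap V_n\) and \(W\cap U_n\) have the same intersection with~\(X\).  Hence the inclusion \(A(W\cap V_n)\to A(W\cap U_n)\) is invertible in~\(\Ecat\).  That is, each set \(U_n\setminus V_n\) is negligible for~\(A\).  By Theorem~\ref{the:support}, we may assume that \(A(U_n\setminus V_n)=0\) for all~\(n\).  Then the map \(\Prim(A)\to\Univ\) takes its values in~\(X\).  So \(A=j_*A'\) for a \(\Cst\)-algebra~\(A'\) over~\(X\), and \(j_*\Gamma(A')\simeq j_*M\).  Lemma~\ref{lem:subspace} gives \(\Gamma(A')\simeq M\).
\end{proof}

This also describes the essential image of~\(\Gamma\) for general spaces.

\begin{corollary}
  \label{cor:image}
  Let~\(X\) be any second countable space.  A cosheaf on~\(X\) comes from a separable \(\Cst\)-algebra over~\(X\) if and only if it is equivalent to \(f_*M\) for a quasi-Polish space~\(Y\), a continuous map \(f\colon Y\to X\), and a cosheaf~\(M\) on~\(Y\).
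\end{corollary}

\begin{proof}
  For the cosheaf \(\Gamma(A)\), take \(Y=\Prim(A)\).  Conversely, realise~\(M\) over~\(Y\) by Theorem~\ref{the:realisation} and apply~\(f_*\).
\end{proof}

\begin{corollary}
  \label{cor:support}
  Let~\(X\) be a second countable space, let \(Y\subseteq X\) be a quasi-Polish subspace, and let~\(A\) be a \(\Cst\)-algebra over~\(X\).  Then~\(A\) is isomorphic in~\(\Ecat(X)\) to a \(\Cst\)-algebra whose primitive ideal space maps into~\(Y\) if and only if \(A(L)\cong0\) in~\(\Ecat\) for every locally closed subset \(L\subseteq X\) disjoint from~\(Y\).
\end{corollary}

\begin{proof}
  By Lemma~\ref{lem:subspace}, the second condition says that \(\Gamma(A)\) comes from a cosheaf on~\(Y\).  Now apply Theorem~\ref{the:realisation} to~\(Y\) and Theorem~\ref{the:fully_faithful} to~\(X\).
\end{proof}

We return to the classification problem from the introduction.  The following statement does not assume the Universal Coefficient Theorem.

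\begin{corollary}
  Let \(A\) and~\(B\) be separable, nuclear, stable, \(\Cuntz_\infty\)-absorbing \(\Cst\)-algebras over~\(X\) such that \(\Prim(A)\to X\) and \(\Prim(B)\to X\) are homeomorphisms.  Then every equivalence of cosheaves \(\Gamma(A)\simeq\Gamma(B)\) is induced, up to homotopy, by an equivariant \(^*\)-isomorphism \(A\cong B\).
\end{corollary}

\begin{proof}
  By Theorem~\ref{the:fully_faithful}, the equivalence comes from an isomorphism in~\(\Ecat(X)\).  For such algebras, Gabe's comparison of \(\E(X)\) with \(\KK(X)\) and Kirchberg's theorem show that every isomorphism in~\(\Ecat(X)\) lifts to an equivariant \(^*\)-isomorphism~\cite{Gabe:Lifting}.
\end{proof}

\section{A cosheaf that comes from no \texorpdfstring{$\Cst$}{C*}-algebra}
\label{sec:counterexample}

Let \(Q\defeq[0,1]^\N\) be the Hilbert cube, with coordinate projections \(q_i\colon Q\to[0,1]\).  A \emph{continuum} will mean a compact connected subset of~\(Q\) with more than one point.  Every non-empty relatively open subset of a continuum contains a continuum (see \cite[Corollary~5.5]{Nadler}).  A compact subset of~\(Q\) that contains no continuum is totally disconnected and hence zero-dimensional.

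The following lemma uses a classical device from dimension theory, namely, to parametrise a family of compact sets by a Cantor set and to select one point from each (compare~\cite{Rubin-Schori-Walsh}).

\begin{lemma}
  \label{lem:Borel}
  There is a countable union~\(X\) of \(G_\delta\)-subsets of~\(Q\) such that neither \(X\) nor \(Q\setminus X\) contains a continuum.
\end{lemma}

\begin{proof}
  Let \((i_n,J_n)_{n\in\N}\) list all pairs consisting of a natural number and a closed interval in \([0,1]\) of positive length with rational endpoints.  Let~\(\mathcal K_n\) be the space of compact subsets \(K\subseteq Q\) with \(J_n\subseteq q_{i_n}(K)\).  It is non-empty and compact in the Hausdorff metric.  Choose a Cantor set \(C_n\subseteq J_n\) and a continuous surjection \(C_n\to\mathcal K_n\), \(t\mapsto K_t\).  The set
  \[
  R_n\defeq\bigcup_{t\in C_n}\bigl(K_t\cap q_{i_n}^{-1}(t)\bigr)
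  \]
  is compact, and each set in this union is compact and non-empty.  Let~\(Z_n\) consist of the lexicographically least points of these sets, one for each \(t\in C_n\).

  The strict lexicographic order is a \(\sigma\)-compact subset of \(Q\times Q\).  The set \(R_n\setminus Z_n\) is the projection to the second factor of
  \[
  \{(y,x)\in R_n\times R_n : q_{i_n}(y)=q_{i_n}(x),\ y<x\}
  \]
  and hence is \(\sigma\)-compact.  So~\(Z_n\) is a \(G_\delta\)-set.  It meets every member of~\(\mathcal K_n\), and~\(q_{i_n}\) maps it injectively into~\(C_n\).  Put \(X\defeq\bigcup_n Z_n\).  Every continuum belongs to some~\(\mathcal K_n\) and therefore meets~\(X\).

  Let~\(K\) be a continuum and \(n\in\N\).  If \(q_{i_n}\) is constant on~\(K\), then \(K\cap Z_n\) has at most one point.  Otherwise, \(q_{i_n}(K)\) is an interval of positive length, and so \(K\setminus q_{i_n}^{-1}(C_n)\) is not empty.  In both cases, some non-empty relatively open subset of~\(K\) misses~\(Z_n\).  Hence~\(K\) contains a continuum that misses~\(Z_n\).  By recursion, we find continua \(K\supseteq K^{(1)}\supseteq K^{(2)}\supseteq\dotsb\) with \(K^{(n)}\cap Z_n=\emptyset\).  Any point in their intersection lies in \(K\setminus X\).
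\end{proof}

\begin{lemma}
  \label{lem:fibres}
  Let~\(A\) be a \(\Cst\)-algebra over~\(Q\) such that the image of \(\Prim(A)\) in~\(Q\) contains no continuum.  If \(\K_0(A(\{p\}))=0\) for all \(p\in Q\), then \(\K_0(A)=0\).
\end{lemma}

\begin{proof}
  Let \(a\in A\) be strictly positive, and let~\(A_k\) be the ideal generated by \((a-1/k)_+\).  Then \(A=\varinjlim A_k\) over~\(Q\).  The open subset \(\Prim(A_k)\) of \(\Prim(A)\) is contained in the quasi-compact set of primitive ideals~\(\mathfrak p\) with \(\norm{a+\mathfrak p}\ge1/k\).  The image \(T_k\subseteq Q\) of the latter set is compact, and it is zero-dimensional by assumption.

  Let \(\xi\in\K_0(A_k)\) and \(p\in Q\).  The fibre \(A(\{p\})\) is the inductive limit of the algebras \(A_l(N)\) for \(l\ge k\) and closed neighbourhoods~\(N\) of~\(p\).  By the continuity of \(\K\)-theory, \(\xi\)~vanishes in \(\K_0(A_l(N))\) for some \(l\) and~\(N\).  Since~\(Q\) is compact, there are a single \(l\ge k\) and closed sets \(N_1,\dotsc,N_r\) whose interiors cover~\(Q\), such that~\(\xi\) vanishes in \(\K_0(A_l(N_i))\) for all~\(i\).

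  The zero-dimensional space~\(T_l\) has a finite partition into clopen subsets~\(Y_s\), each contained in some~\(N_i\).  Then \(A_l\cong\bigoplus_s A_l(Y_s)\), and each projection \(A_l\to A_l(Y_s)\) factors through some \(A_l(N_i)\).  So~\(\xi\) vanishes in \(\K_0(A_l)\).  Thus \(\K_0(A)=\varinjlim\K_0(A_k)=0\).
\end{proof}

\begin{theorem}
  \label{the:counterexample}
  Let \(X\subseteq Q\) be the Borel subspace from Lemma~\textup{\ref{lem:Borel}}.  Then \(\Gamma\colon\Einf(X)\to\CoShv(X)\) is not essentially surjective.
\end{theorem}

\begin{proof}
  We use two results from~\cite{Dadarlat:Fiberwise}.  First, there is a separable, nuclear, continuous field~\(D\) over~\(Q\) with all fibres isomorphic to~\(\Cuntz_2\) and \(\K_0(D)\neq0\).  Secondly, a separable, nuclear, continuous field over a finite-dimensional compact metrisable space is \(\KK\)-contractible if all its fibres are.

  Let \(V\subseteq U\) be open subsets of~\(Q\) with \(U\cap X=V\cap X\).  The locally compact space \(U\setminus V\) is disjoint from~\(X\) and so contains no continuum.  Hence it is a countable disjoint union of compact, relatively open, zero-dimensional subsets~\(Y_s\).  Each algebra \(D(Y_s)\) is \(\KK\)-contractible.  Therefore, \(D(U\setminus V)\cong\bigoplus_s D(Y_s)\) vanishes in~\(\Ecat\), and \(D(V)\to D(U)\) is an equivalence in~\(\Einf\).  By Lemma~\ref{lem:subspace}, there is a cosheaf~\(M\) on~\(X\) with \(j_*M\simeq\Gamma(D)\), where \(j\colon X\to Q\) is the inclusion.

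  Suppose that \(M\simeq\Gamma(A)\) for a \(\Cst\)-algebra~\(A\) over~\(X\).  Then \(\Gamma(j_*A)\simeq\Gamma(D)\).  Evaluating at~\(Q\), we get \(\K_0(A)\cong\K_0(D)\neq0\).  Taking cofibres for the inclusions \(Q\setminus\{p\}\subseteq Q\), we see that each fibre of~\(j_*A\) is isomorphic to~\(\Cuntz_2\) in~\(\Ecat\) and thus has vanishing \(\K\)-theory.  Since~\(X\) contains no continuum, this contradicts Lemma~\ref{lem:fibres}.
\end{proof}

\begin{remark}
  Every \(G_\delta\)-subset of~\(Q\) is Polish.  So Corollary~\ref{cor:support} shows that the field~\(D\) above can be moved, within its isomorphism class in \(\Ecat(Q)\), into any \(G_\delta\)-set that contains~\(X\).  It cannot be moved into~\(X\), which is the intersection of all these sets.  Thus Theorem~\ref{the:support} fails for uncountable families of negligible subsets.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bentmann}
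Rasmus Bentmann, \emph{Homotopy-theoretic \(\E\)-theory and \(n\)-order}, J. Homotopy Relat. Struct. \textbf{9} (2014), 455--463.

\bibitem{Bentmann-Koehler}
Rasmus Bentmann and Manuel K\"ohler, \emph{Universal Coefficient Theorems for \(\Cst\)-algebras over finite topological spaces} (2011), arXiv:1101.5702.

\bibitem{Blackadar}
Bruce Blackadar, \emph{Shape theory for \(\Cst\)-algebras}, Math. Scand. \textbf{56} (1985), 249--275.

\bibitem{deBrecht}
Matthew de Brecht, \emph{Quasi-Polish spaces}, Ann. Pure Appl. Logic \textbf{164} (2013), 356--381.

\bibitem{Bunke:Homotopy}
Ulrich Bunke, \emph{\(\KK\)- and \(\E\)-theory via homotopy theory}, Orbita Math. \textbf{1} (2024).

\bibitem{Bunke:X}
Ulrich Bunke, \emph{\(\E\)-theory of \(X\)-\(\Cst\)-algebras and functor formalisms} (2026), arXiv:2605.19863.

\bibitem{Bunke-Duenzinger}
Ulrich Bunke and Benjamin D\"unzinger, \emph{\(\E\)-theory is compactly assembled} (2024), arXiv:2402.18228.

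\bibitem{Bunke-Volpe}
Ulrich Bunke and Marco Volpe, \emph{A characterization of sheaves among six functor formalisms on \textup{LCH}} (2026), arXiv:2606.10453.

\bibitem{Cisinski}
Denis-Charles Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge Studies in Advanced Mathematics, vol.~180, Cambridge University Press, 2019.

\bibitem{Dadarlat:Shape}
Marius Dadarlat, \emph{Shape theory and asymptotic morphisms for \(\Cst\)-algebras}, Duke Math. J. \textbf{73} (1994), 687--711.

\bibitem{Dadarlat:Fiberwise}
Marius Dadarlat, \emph{Fiberwise \(\KK\)-equivalence of continuous fields of \(\Cst\)-algebras}, J. K-Theory \textbf{3} (2009), 205--219.

\bibitem{Dadarlat-Meyer}
Marius Dadarlat and Ralf Meyer, \emph{\(\E\)-theory for \(\Cst\)-algebras over topological spaces}, J. Funct. Anal. \textbf{263} (2012), 216--247.

\bibitem{Gabe:Lifting}
James Gabe, \emph{Lifting theorems for completely positive maps}, J. Noncommut. Geom. \textbf{16} (2022), 391--421.

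\bibitem{Gabe:Classification}
James Gabe, \emph{Classification of \(\Cuntz_\infty\)-stable \(\Cst\)-algebras}, Mem. Amer. Math. Soc. \textbf{293} (2024), arXiv:1910.06504.

\bibitem{Kirchberg}
Eberhard Kirchberg, \emph{Das nicht-kommutative Michael-Auswahlprinzip und die Klassifikation nicht-einfacher Algebren}, \(\Cst\)-algebras (M\"unster, 1999), Springer, Berlin, 2000, pp.~92--141.

\bibitem{Land-Nikolaus}
Markus Land and Thomas Nikolaus, \emph{On the relation between \(\K\)- and \textup{L}-theory of \(\Cst\)-algebras}, Math. Ann. \textbf{371} (2018), 517--563.

\bibitem{Lurie}
Jacob Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem{Meyer-Nest:Bootstrap}
Ralf Meyer and Ryszard Nest, \emph{\(\Cst\)-algebras over topological spaces: the bootstrap class}, M\"unster J. Math. \textbf{2} (2009), 215--252.

\bibitem{Meyer-Nest:Filtrated}
Ralf Meyer and Ryszard Nest, \emph{\(\Cst\)-algebras over topological spaces: filtrated \(\K\)-theory}, Canad. J. Math. \textbf{64} (2012), 368--408.

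\bibitem{Nadler}
Sam B. Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, New York, 1992.

\bibitem{Rubin-Schori-Walsh}
Leonard R. Rubin, Richard M. Schori, and John J. Walsh, \emph{New dimension-theory techniques for constructing infinite-dimensional examples}, General Topology Appl. \textbf{10} (1979), 93--102.

\bibitem{Uuye}
Otgonbayar Uuye, \emph{Homotopical algebra for \(\Cst\)-algebras}, J. Noncommut. Geom. \textbf{7} (2013), 981--1006.

\end{thebibliography}
\end{document}
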